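# Prethermalization without temperature to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximately conserved magnetization allows a clean kicked spin system to oscillate at twice the drive period, even at infinite temperature. In the protocol of Luitz, Moessner, Sondhi and Khemani this conservation law holds to leading order only, so its lifetime is ultimately a power law. We show that it can be enforced to all orders by cycling the longitudinal field through an explicit list of values. If each cycle differs from a perfect spin flip by an arbitrary, unknown local error of strength $\eta$, period doubling persists for $\exp[c/\sqrt{\eta\ln(1/\eta)}]$ cycles, for all initial states and system sizes. The exponent $1/2$ is optimal: every field schedule of odd period $P$ fails, for some such error, within $P^2\exp(C/\sqrt\eta)$ cycles. We also construct sequences of global rotations that make any compact connected symmetry group, such as SU(2), emerge for $\exp\exp[c\sqrt{\ln(1/\eta)}]$ cycles.

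## I. Introduction

A discrete time crystal (DTC) responds at a multiple of its drive period. The original mechanisms for this behavior need either many-body localization [1,2] or a cold, symmetry-broken state of a prethermal Hamiltonian [3]. Neither applies to the clean and very hot nuclear spins in which Rovny *et al.* observed period doubling [4].

Luitz, Moessner, Sondhi and Khemani [5] traced this signal to an emergent U(1) symmetry, whose charge is reversed by each $\pi$ pulse. They also found a field that cancels the flip-angle error $\epsilon$ to leading order and greatly lengthens the signal. Higher orders still break the symmetry, on a time scale that they estimate as $\omega^2/\epsilon^2$ at drive frequency $\omega$. The exponential lifetime in their simulations is therefore confined to a window of parameters. Such U(1) time crystals have since been studied experimentally [6,7].

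Rigorous theory protects a U(1) charge for exponential or stretched-exponential times by means of a strong or nonresonant field [8–11]. These theorems conserve the charge and do not reverse it, and in a kicked DTC the pulses echo the protecting field away. Moon *et al.* [12] extend the lifetime exponentially with a field that alternates in step with the spins, but the full drive then has the same period as the response. Das, Haldar and Das [13] avoid the echo with an anti-unitary step, whose unitary realization needs an ancilla coupled to every term of the Hamiltonian. Phase-modulated pulse trains [14] cancel errors to high order for a single spin.

Less is known for non-abelian continuous symmetries. Group averaging produces them at first order [15], and the hierarchical drives of Ref. [16] give algebraic lifetimes. Concatenated sequences [17,18] reach higher orders at a length exponential in the order. Uhrig-type sequences [19] are much shorter but are built for Pauli pulses. The short sequences of Kim and Marvian [20] treat terms linear in the symmetry-breaking coupling.

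This work has three results.

1. Changing only the field in the drive of Ref. [5] gives period doubling with a provable stretched-exponential lifetime, under arbitrary many-body errors. The idea is to reverse the protecting field in stages, using coprime moduli, so that a large cyclic symmetry survives at every stage.
2. The stretching exponent is optimal.
3. Any compact connected group can be imposed to order $n$ with $n^{O(\ln n)}$ global rotations.

Section II defines the drive. Section III treats the U(1) time crystal, Section IV treats non-abelian symmetries, and Section V discusses the scope of the results.

## II. Field-cycled Floquet drive

Consider spins $1/2$ on a finite set $\Lambda$, and write $M=\sum_x\sigma^z_x$, $X=\prod_x\sigma_x^x$ and $Z(\varphi)=e^{-i\varphi M/2}$. Cycle number $k=0,1,\dots$ applies

$$U_k=X\,W\,Z(\varphi_k),\qquad W=\mathcal T e^{-i\int_0^1E(t)\,dt}. \tag{1}$$

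The field angles $\varphi_k$ are the only control. We require them to have an **odd** period $P$. A magnetization that changes sign in every cycle then has period $2P$, twice that of the full drive.

The unknown "error" $E(t)=\sum_{S\subset\Lambda}E_S(t)$ contains everything else, including the interactions. Each $E_S$ is Hermitian, piecewise continuous in time and supported on $S$. Fix $\kappa>0$ and assume

$$\|E\|_\kappa:=\max_x\sum_{S\ni x}e^{\kappa|S|}\sup_t\|E_S(t)\|\le\eta. \tag{2}$$

Constants $c,C>0$ may change from line to line and never depend on $\Lambda$, $E$ or $\eta$. Three features of this drive are worth noting.

First, it contains the model of Ref. [5]. There $\varphi_k=hT_1$ is constant and $W=e^{-i\epsilon S^x_{\rm tot}}e^{-iT_1H_c}$, where $H_c$ is an XXZ Hamiltonian with couplings of order $J$. Thus $\eta=O(|\epsilon|+JT_1)$. Condition (2) also allows finite pulse widths, inhomogeneous pulses, and U(1)-breaking interactions, in any dimension.

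Second, the field acts through a toggling angle $\theta_k$, defined by $\varphi_k=(-1)^k(\theta_k-\theta_{k-1})$. Let $R_\theta(O)=Z(\theta)^\dagger OZ(\theta)$. Induction on the number of cycles $t$ gives

$$U(t)=U_{t-1}\cdots U_0=X^tZ(\theta_{t-1})\,\mathcal U(t)\,Z(-\theta_{-1}),\qquad \mathcal U(t)=\prod_{k=t-1}^{0}R_{\theta_k}(X^kWX^k). \tag{3}$$

An operator has charge $q$ if $R_\theta O=e^{iq\theta}O$. An operator supported on $S$ is a sum of components with $|q|\le|S|$, none larger in norm than the operator itself.

Third, an odd period implies

$$\theta_{k+P}=\text{const}-\theta_k. \tag{4}$$

A steady winding $\theta_k=k\phi$ would average away the charged terms, but Eq. (4) forces the slope $\phi$ to change sign. Sweeping it continuously would cross the resonance at $0$ or at $\pi$. This is the obstacle to be overcome.

To measure conservation, let $\|O\|_{\rm HS}^2=\mathrm{Tr}\,O^\dagger O/\mathrm{Tr}\,1$ and define the unitarily invariant norm

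$$\|O\|_*=\max\big\{\|O\|/|\Lambda|,\ \|O\|_{\rm HS}/\sqrt{|\Lambda|}\big\}.$$

With $M(t)=U(t)^\dagger MU(t)$, set

$$\Delta(t)=\|M(t)-(-1)^tM\|_*=\|\mathcal U(t)^\dagger M\mathcal U(t)-M\|_*. \tag{5}$$

This bounds the error in the magnetization density for every initial state. It also controls the infinite-temperature autocorrelator of Ref. [5]:

$$C_{\rm tot}(t)=\frac{\mathrm{Tr}\,M(t)M}{|\Lambda|\,2^{|\Lambda|}},\qquad (-1)^tC_{\rm tot}(t)\ge1-\tfrac12\Delta(t)^2 .$$

We need two elementary estimates. Commutators are formed term by term, and $[B_S,F_{S'}]$ is assigned to $S\cup S'$.

**Lemma 1.** (a) If all $F_S$ are traceless, then $\|\sum_SF_S\|_*\le\|F\|_0$, where $\|\cdot\|_0$ is the norm (2) at $\kappa=0$. In particular, for any $F$,

$$\|[F,M]\|_*\le\max_x\sum_{S\ni x}2|S|\,\|F_S\|. \tag{6}$$

(b) If $0<\delta\le\kappa'$ and $\|B_i\|_{\kappa'}\le b$ for all $i$, then

$$\|\mathrm{ad}_{B_1}\cdots\mathrm{ad}_{B_j}F\|_{\kappa'-\delta}\le j!\,(4b/\delta)^j\,\|F\|_{\kappa'}. \tag{7}$$

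This remains true with any submultiplicative norm on the individual terms.

*Proof.* (a) The operator-norm bound is the triangle inequality. Traceless terms with disjoint supports are orthogonal, so the squared HS norm is at most $\sum_x(\sum_{S\ni x}\|F_S\|)^2$.

(b) Only overlapping terms contribute to a commutator. Split the sum according to which of the two supports contains $x$, and use $|S|e^{-\delta|S|}\le1/(e\delta)$. This gives $\|[B,F]\|_{\kappa'-\delta}\le4\|B\|_{\kappa'}\|F\|_{\kappa'}/(e\delta)$. Apply this $j$ times with $\delta/j$ in place of $\delta$, and use $(j/e)^j\le j!$. ∎

## III. Regimes of the time-crystalline lifetime

### A. Case 1: constant field, algebraic lifetime

No constant field protects against general errors. For any $\varphi$, the operator $XZ(\varphi)$ is, up to a phase, a global $\pi$ rotation about an axis in the $xy$ plane. A uniform single-spin error of strength $\eta$ can lengthen this rotation by $\gamma=2\eta e^{-\kappa}$. Then $C_{\rm tot}(t)=(-1)^t\cos\gamma t$, and the signal is lost after $O(1/\eta)$ cycles.

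### B. Case 2: cycled field, stretched-exponential lifetime

**Theorem 1.** For each $\kappa$ and all sufficiently small $\eta$, the schedule (9) below has odd period $P\le C\eta^{-3/2}\ln^{1/2}(1/\eta)$. For every $\Lambda$ and every error obeying (2),

$$\Delta(t)\le C\sqrt{\eta\ln(1/\eta)}\qquad\text{for all}\quad t\le\exp\!\Big[\frac{c}{\sqrt{\eta\ln(1/\eta)}}\Big].$$

The schedule depends only on $\eta$ and $\kappa$. Throughout this time, $(-1)^tC_{\rm tot}(t)\ge1-C\eta\ln(1/\eta)$.

The idea is to take the slope $\phi=2\pi\sum_i1/m_i$, with coprime $m_i$, and reverse one summand at a time. While the $j$th summand is being reversed, the drive still advances by a fixed rotation every $2m_j$ cycles. That rotation has order $\prod_{i\neq j}m_i$, which is large enough to forbid all low-order charged terms.

The proof uses the normal form of Ref. [8] with a slow parameter, as in Ref. [11]. The emergent symmetry comes from a twisted time translation, as in Refs. [3,9].

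**Step 1: the schedule.** Put $n=\lfloor c_0/\sqrt{\eta\ln(1/\eta)}\rfloor$, with $c_0$ fixed in Step 3. For large $n$ there are pairwise coprime odd integers $m_1,\dots,m_r\geq 3$ whose product $Q$ satisfies

$$n\max_im_i\le Q\le Cn\ln n. \tag{8}$$

To see this, take a large target $Q_*$. Let $\Pi=5\cdot7\cdots p$ be the largest product of consecutive primes, starting from 5, that is at most $Q_*/3$. Choose $3^f$ with $Q_*\le3^f\Pi<3Q_*$. The moduli are $3^f$ and the primes in $\Pi$. Bertrand's postulate gives $3^f<18p$, and Chebyshev's bound gives $p\le C\ln Q_*$. All moduli are thus at most $A\ln Q_*$ for an absolute constant $A$, and $Q_*=2An\ln n$ gives (8).

Define $\tau$, $\rho$, $\ell$ and $L$ by

$$\tau=2Q,\qquad\rho=8n\tau,\qquad2\pi(e^{2\rho/\ell}-1)=\kappa/4,\qquad L=(n+1)\ell+3 .$$

Let $P$ be the smallest odd multiple of $Q$ with $P\ge rL$. Since $r\le C\ln n$, we have $P\le Cn^3\ln^2n$, which is the stated bound.

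Take the square wave with values $\pm1$ that changes sign at the multiples of $P$. Convolve it $n+1$ times with $\ell^{-1}\mathbf 1_{[0,\ell]}$, and call the result $u(s)$. Then:

- $u(s+P)=-u(s)$;
- $u=\pm1$ outside the "ramps" $[0,(n+1)\ell]+P\mathbb Z$;
- $u\in C^n$, with $|u^{(j)}|\le(2/\ell)^j$ for $j\le n$.

Writing $\{\cdot\}$ for the fractional part, the schedule is

$$\theta(k,s)=2\pi\sum_{i=1}^ru(s-iL)\Big\{\frac k{m_i}\Big\},\qquad\theta_k=\theta(k,k),\qquad\varphi_k=(-1)^k(\theta_k-\theta_{k-1}). \tag{9}$$

Because $Q$ divides $P$, we have $\theta_{k+P}=-\theta_k$, and hence $\varphi_{k+P}=\varphi_k$. Successive ramps of the summands are separated by gaps of length at least 3.

**Step 2: fast and slow times.** For real $t$ and $s$, with $k=\lfloor t\rfloor$, define

$$H(t,s)=R_{\theta(k,\,s-t+k)}\big(X^kE(t-k)X^k\big).$$

This is $\tau$-periodic in $t$, and $H(t,t)$ generates $\mathcal U(t)$.

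For functions of $(t,s)$, introduce the norms

$$|F|_p=\sum_{j=0}^p\frac{\rho^j}{j!}\sup_{t,s}\|\partial_s^jF\|.$$

They are submultiplicative by the Leibniz rule, and $|\partial_sF|_{p-1}\le(p/\rho)|F|_p$. Let $\|F\|_{\kappa',p}$ be the norm (2) built from $|F_S|_p$.

At most one summand of (9) varies at a time, so $|\partial_s^j\theta|\le2\pi(2/\ell)^j$ for $1\le j\le n$. The chain rule gives

$$|e^{iq\theta}|_n\le\exp\big[2\pi|q|(e^{2\rho/\ell}-1)\big]=e^{\kappa|q|/4}.$$

Summing over the $2|S|+1$ possible charges of each term,

$$\|H\|_{\kappa/2,n}\le a:=\eta\,\max_{y\ge1}\,(2y+1)e^{-\kappa y/4}. \tag{10}$$

**Step 3: removing the fast time.** Start from $H_0=H$. Split $H_i=D_i+V_i$, where $D_i(s)$ is the average over $t$. Let $B_i$ be the $t$-antiderivative of $V_i$ with zero mean. It is periodic, and $|B_{i,S}|_p\le\frac\tau2|V_{i,S}|_p$.

In the frame $e^{-iB_i(t,t)}$, the Hamiltonian becomes $H_{i+1}(t,t)$, where $H_{i+1}=D_i+Y_i$ and

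$$Y_i=(e^{i\,\mathrm{ad}B_i}-1)H_i-\int_0^1(e^{iy\,\mathrm{ad}B_i}-1)V_i\,dy-\int_0^1e^{iy\,\mathrm{ad}B_i}\,\partial_sB_i\,dy. \tag{11}$$

Let $\delta=\kappa/(4n)$, let $\|\cdot\|_{(i)}=\|\cdot\|_{\kappa/2-i\delta,\;n-i}$, and let $v_i=2^{1-i}a$. By (8), $n\tau a\le Cc_0^2$. We fix $c_0$ so that

$$768\,n\tau a\le\kappa .$$

We claim that, for $0\le i\le n$,

$$\|V_i\|_{(i)}\le v_i,\qquad\|D_i\|_{(i)}\le a+\tfrac14\sum_{j<i}v_j\le2a. \tag{12}$$

For $i=0$ this follows from (10). Assume it for some $i<n$. Then $\|H_i\|_{(i)}\le4a$ and $\|B_i\|_{(i)}\le\tau v_i/2$, so

$$x:=\frac{4\|B_i\|_{(i)}}\delta\le\frac{8n\tau v_i}\kappa\le\frac1{48}.$$

By (7), applying $e^{iy\,\mathrm{ad}B_i}-1$ multiplies the norm by at most $2x$, at a cost $\delta$ in the decay rate. The first two terms of (11) therefore contribute at most $2x(4a+2a)\le v_i/8$. The third contributes at most $2(n/\rho)(\tau v_i/2)=v_i/8$.

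Hence $\|Y_i\|_{(i+1)}\le v_i/4$. The average of $Y_i$ is added to $D_i$, and its oscillating part, of norm at most $v_i/2$, is $V_{i+1}$. This proves (12). In particular,

$$\|V_n\|_{\kappa/4}\le2^{1-n}a,\qquad\|D_n\|_{\kappa/4}\le2a,\qquad\sum_{i<n}\|B_i\|_{\kappa/4}\le2\tau a. \tag{13}$$

**Step 4: the surviving symmetry.** Fix $s_0$. The open interval $(s_0-\frac52,s_0+\frac12)$ meets at most one ramp, say one of summand $j$. If it meets none, choose any $j$. On this interval the other amplitudes $u(s-iL)$ are constants $u_i=\pm1$.

The $j$th summand of (9) is unchanged under $k\to k+2m_j$, and so is $X^k$. Therefore, for $|s-s_0|<\frac12$ and term by term,

$$H(t+2m_j,s)=R_\Phi H(t,s),\qquad\Phi=2\pi\sum_{i\ne j}\frac{2m_ju_i}{m_i}. \tag{14}$$

Relation (14) is preserved by commutators, by $\partial_s$, by the $t$-average, and by the zero-mean antiderivative, since the latter is unique. It therefore holds for every $H_i$. Averaging over $t$ gives $R_\Phi D_{n,S}(s_0)=D_{n,S}(s_0)$.

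The moduli are odd and pairwise coprime, so $\Phi$ has order exactly $Q/m_j$ modulo $2\pi$. By (8), this order is at least $n$. Every nonzero charge in $D_{n,S}$ thus has $|q|\ge n$, which is impossible if $|S|<n$. Since $s_0$ was arbitrary,

$$[D_{n,S}(s),M]=0\qquad\text{for all }s\text{ and all }|S|<n. \tag{15}$$

**Step 5: the lifetime.** Equations (6), (13) and (15) give

$$\|[H_n(t,t),M]\|_*\le Ca\,(2^{-n}+e^{-\kappa n/8}).$$

Let $\mathcal U_n$ be the propagator of $H_n(t,t)$. Then $\mathcal U(t)=\mathcal Y(t)\,\mathcal U_n(t)\,\mathcal Y(0)^\dagger$, with $\mathcal Y(t)=e^{-iB_0(t,t)}\cdots e^{-iB_{n-1}(t,t)}$. Conjugation by $\mathcal Y$ or its inverse changes $M$ by at most $\sum_i\|[B_i,M]\|_*\le C\tau a$. Altogether,

$$\Delta(t)\le C\tau a+C\,t\,a\,e^{-cn}.$$

Finally, $\tau a\le C\eta\,n\ln n\le C\sqrt{\eta\ln(1/\eta)}$. Taking $t\le e^{cn}$ proves Theorem 1. ∎

**The field pulses may be imperfect too.** Suppose the error depends on the nominal angle, $E=\sum_{p\in\mathbb Z}e^{ip\varphi_k}E^{(p)}$, with $\sum_pe^{\kappa|p|}\|E^{(p)}\|_\kappa\le\eta$. In Step 2, replace $\varphi_k$ by

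$$\varphi=(-1)^k[\theta(k,s')-\theta(k-1,s'-1)],\qquad s'=s-t+k .$$

Then $|e^{ip\varphi}|_n\le e^{\kappa|p|/2}$, so (10) still holds. In Step 4, $\varphi$ is unchanged modulo $2\pi$ under $t\to t+2m_j$, so (14) still holds. Theorem 1 therefore applies with no operation assumed to be exact.

### C. Case 3: arbitrary schedules, optimality of the exponent

**Theorem 2.** Let $\eta\le1$, and take any schedule of odd period $P$. On a chain of identical decoupled clusters, there are an error obeying (2), an initial state with $\langle M\rangle\ge|\Lambda|/2$, and an even time $t\le P^2e^{C/\sqrt\eta}$ such that

$$\langle M(t)\rangle\le-0.98\,\langle M\rangle .$$

The signal then has the wrong sign. Among schedules with $\ln P=O(\eta^{-1/2})$, the logarithm of the lifetime in Theorem 1 is thus optimal up to a factor $\sqrt{\ln(1/\eta)}$.

**Step 1: every schedule has a resonance.** Set $\theta_{-1}=0$. By (4), $\theta_k$ has period $2P$. For $\Omega\in(\pi/P)\mathbb Z$, define

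$$c_q(\Omega)=\frac1{2P}\sum_{k=0}^{2P-1}e^{i(q\theta_k+\Omega k)} .$$

Shifting $k\to k+P$ and taking complex conjugates gives $|c_q(\Omega)|=|c_{-q}(\Omega)|=|c_q(-\Omega)|$.

Let $b$ be the smallest even integer with $b^2\ge16\pi e^{2\kappa}/\eta$, and let $K=\lceil4P/b\rceil\le P$. We use a positivity argument familiar from the theory of power sums [21]. The Fejér kernel $\mathcal F_b(y)=\sum_{|q|<b}(1-|q|/b)e^{iqy}$ is nonnegative and has $\mathcal F_b(0)=b$. Keeping only the diagonal terms on the right,

$$\sum_{|q|<b}\sum_{|j|<K}\Big(1-\frac{|q|}b\Big)\Big(1-\frac{|j|}K\Big)\Big|c_q\Big(\frac{\pi j}P\Big)\Big|^2=\frac1{4P^2}\sum_{k,l}\mathcal F_b(\theta_k-\theta_l)\,\mathcal F_K\Big(\frac{\pi(k-l)}P\Big)\ge\frac{bK}{2P}.$$

The terms with $q=0$ sum to $1\le bK/(4P)$, and the weights sum to $bK$. Hence there are $q$ and $\Omega$ with

$$1\le q<b,\qquad0\le\Omega<4\pi/b,\qquad|c_q(\pm\Omega)|=:\chi\ge\frac1{2\sqrt P}. \tag{16}$$

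**Step 2: an error that uses the resonance.** A cluster consists of $b$ pairs of spins, which act as a battery, and $w=\lceil2b/q\rceil$ blocks of $q$ spins. It has fewer than $5b$ sites, and at least half of them lie in the blocks.

Let $\Gamma$ be the product of $\sigma^z$ over the first spin of each pair, and let $\Sigma_\alpha$ be the product of $\sigma^x$ over block $\alpha$. With $\Pi_{\rm trip}$ the triplet projector of a pair, put

$$H_B=\frac\Omega b\sum_{\rm pairs}\Pi_{\rm trip},\qquad V=g\,\Gamma\sum_{\alpha=1}^w\Sigma_\alpha,\qquad W=e^{-iH_B}e^{-iV}.$$

Both $H_B$ and $V$ commute with $X$, because $b$ is even, and $H_B$ commutes with $M$.

Choose $t$ to be the smallest multiple of $2P$ with

$$t\ge\max\big\{100\pi^2P^2w^2,\ 4\pi\sqrt P\,w\,e^{5\kappa b}/\eta\big\},$$

and set $g=\pi/(2\chi t)\le\pi\sqrt P/t$. Then $t\le P^2e^{C/\sqrt\eta}$. Running $2V$ and $2H_B$ for half a cycle each gives

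$$\|E\|_\kappa\le2gwe^{5\kappa b}+8\pi e^{2\kappa}/b^2\le\eta .$$

**Step 3: the dynamics.** Let $|0\rangle$ be the battery state with all pairs in singlets. Then $|1\rangle=\Gamma|0\rangle$ has all pairs in the zero-magnetization triplet, and it has energy $\Omega$. Consider the invariant subspace in which the battery lies in the span of these two states and each block is a superposition of all up and all down. On this subspace $e^{-2iPH_B}=1$, so

$$\mathcal U(2P)=\prod_{k=2P-1}^0e^{-iV_k},\qquad V_k=g\,\big(e^{i\Omega k}|1\rangle\langle0|+{\rm h.c.}\big)\sum_\alpha\big(e^{iq\theta_k}\Sigma_\alpha^++{\rm h.c.}\big),$$

where $\Sigma_\alpha^+$ takes block $\alpha$ from all down to all up.

Write $c_q(\pm\Omega)=\chi e^{i(\beta\pm\beta')}$. The average of $V_k$ over $k$ factorizes:

$$\bar V=g\chi\,\big(e^{i\beta'}|1\rangle\langle0|+{\rm h.c.}\big)\sum_\alpha\big(e^{i\beta}\Sigma_\alpha^++{\rm h.c.}\big).$$

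Since $g\chi t=\pi/2$, the unitary $e^{-it\bar V}$ reverses every block.

For Hermitian $A_k$, the first-order Trotter bound gives $\|\prod_k e^{-iA_k}-e^{-i\sum_k A_k}\|\le\frac12(\sum_k\|A_k\|)^2$. Applying it to each stretch of $2P$ cycles,

$$\|\mathcal U(t)-e^{-it\bar V}\|\le\frac t{2P}\cdot\frac{(2Pgw)^2}2\le\frac{\pi^2P^2w^2}t\le0.01 .$$

Start each cluster in $|0\rangle$ with all blocks up. Its magnetization goes from $wq$ to at most $-0.98\,wq$, because $\|M\|=wq$ on the subspace. ∎

## IV. Non-abelian prethermalization without temperature

Now let each site carry $\mathbb C^d$, and let a closed connected group $G\subset U(d)$ act identically on all sites. Write $R_g(O)=g^\dagger Og$. The charges are $\mathcal M=\sum_x\mu_x$, with $i\mu$ in the Lie algebra of $G$ and $\|\mu\|\le1$. Inserting one ideal global rotation between successive steps $W$ produces

$$U(t)=R_{g_{t-1}}(W)\cdots R_{g_0}(W),\qquad g_{k+N}=g_k .$$

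Constants in this section may also depend on $G$ and $d$.

**Theorem 3.** For all sufficiently small $\eta$ there is a sequence of period $N\le\eta^{-1/2}$, independent of $\Lambda$ and $E$, with the following property. For every error obeying (2) and all charges simultaneously,

$$\|U(t)^\dagger\mathcal MU(t)-\mathcal M\|_*\le C\sqrt\eta\qquad\text{for all}\quad t\le\exp\exp\big[c\sqrt{\ln(1/\eta)}\big].$$

This time exceeds $\exp[\ln^A(1/\eta)]$ for every fixed $A$, once $\eta$ is small enough. The interactions are symmetrized rather than switched off. For $G={\rm SU}(2)$, for example, an XYZ exchange becomes its isotropic Heisenberg part at first order.

The proof repeatedly doubles the order to which the symmetry holds. It uses moment conditions like those of Ref. [20], but for equally spaced pulses and a continuous group. We solve them with the topological method developed for spherical designs [22].

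Let $\mathcal P_m$ be the space of functions on $G$ that are real polynomials of degree at most $m$ in the real and imaginary parts of the matrix entries.

**Lemma 2.** For every $m\ge1$ there are $K\le Cm^C$ elements $g_1,\dots,g_K\in G$ such that

$$\sum_{k=1}^Kk^jf(g_k)=0$$

for all $0\le j\le m$ and all $f\in\mathcal P_m$ with zero Haar mean.

*Proof.* Let $\mathcal V$ be the span of these functions $y^jf(g)$ in $L^2([0,1]\times G)$. Let $F\in\mathcal V$ have norm one.

The Legendre basis in $y$ and translation invariance in $g$ give $|F|\le(m+1)\sqrt{\dim\mathcal P_m}$, and $\dim\mathcal P_m\le(m+1)^{2d^2}$. Derivatives of $F$ remain in $\mathcal V$. By the inequalities of Markov and Bernstein, a derivative in $y$ increases the supremum by a factor of at most $2m^2$, and a derivative along a unit one-parameter subgroup by at most $m$.

Write $\nabla$ for the gradient on $G$. It follows that some $A$ with $1\le A\le Cm^C$ bounds $|\nabla F|$, the second derivatives of $F$ along unit subgroups, and the Lipschitz constants of $F$ and $|\nabla F|^2$. Since $G$ is connected, the Poincaré inequality gives $\int|\nabla F|^2\ge\gamma$, with $\gamma\in(0,1]$ depending only on $G$.

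Put $\zeta=\gamma^2/(8A^4)$. Divide $G$ into cells of diameter at most $\zeta/4$, and place points in the cells in proportion to their measure. This gives points $h_1,\dots,h_L$, with $2/\zeta\le L\le C\zeta^{-1-\dim G}$, that integrate 1-Lipschitz functions to accuracy $\zeta/2$. Repeat this list $L$ times, and set $K=L^2$ and $y_k=k/K$. The points $(y_k,h_k)$ then integrate 1-Lipschitz functions on $[0,1]\times G$ to accuracy $\zeta$.

For each $F\in\mathcal V$, define

$$g_k(F)=h_k\exp[v\nabla F(y_k,h_k)],\qquad v=\gamma/A^3 .$$

If $F$ has norm one, Taylor's theorem gives

$$\frac1K\sum_kF\big(y_k,g_k(F)\big)\ge-A\zeta+v(\gamma-A\zeta)-\frac{v^2A^3}2\ge\frac{\gamma^2}{4A^3}>0 .$$

Define a continuous map $\Psi:\mathcal V\to\mathcal V$ by $\langle\Psi(F),F'\rangle=K^{-1}\sum_kF'(y_k,g_k(F))$. We have shown that it points outward on the unit sphere. By Brouwer's theorem it has a zero $F_0$, and the elements $g_k(F_0)$ satisfy the required equations. ∎

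*Proof of Theorem 3.* Replace $E_S$ by $\lambda^{|S|}E_S$, with $\lambda$ real. Any product of conjugates $R_g(W)$ is then a power series $U=1+\sum_{l\ge1}\lambda^lU_l$, in which $U_l$ is a sum of operators acting on at most $l$ sites each. Call $U$ *symmetric to order $m$* if $U_l$ is $G$-invariant for all $l<m$. The single step $W$ is symmetric to order 1.

**Step 1: doubling the order.** Suppose $U$ is symmetric to order $m$. Write $U=D+F$, where $D=\int R_g(U)\,dg$ and $F=O(\lambda^m)$. Take the elements given by Lemma 2 for degree $4m$. Then

$$U'=\prod_{k=K}^1R_{g_k}(U)=D^K+\sum_{k=1}^KD^{K-k}R_{g_k}(F)D^{k-1}+O(\lambda^{2m}). \tag{17}$$

Since $D^p=\sum_i\binom pi(D-1)^i$, the coefficient of $\lambda^l$ in $D^p$ is a polynomial in $p$ of degree at most $l$. For $l<2m$, the matrix elements of $R_g(F_l)$ have zero Haar mean, and their real and imaginary parts lie in $\mathcal P_{4m}$.

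Every coefficient below order $2m$ of the middle term in (17) is therefore a linear combination of the sums in Lemma 2, and it vanishes. As $D^K$ is invariant, $U'$ is symmetric to order $2m$.

After $p$ doublings the order is $n=2^p$, and the length is $N\le\prod_{i<p}C\,(2^{i+2})^C\le e^{Cp^2}$. Choose the largest $p$ with $e^{Cp^2}\le\eta^{-1/2}$. Then $n\ge e^{c\sqrt{\ln(1/\eta)}}$.

**Step 2: the remainder.** Let $H(t)$ generate the sequence. It obeys (2), because $R_g$ preserves supports and norms. The Dyson series reads

$$U(N)^\dagger\mathcal MU(N)-\mathcal M=\sum_{j\ge1}i^j\int_{0<t_1<\dots<t_j<N}\mathrm{ad}_{H(t_1)}\cdots\mathrm{ad}_{H(t_j)}\mathcal M .$$

By Step 1 the left side is $O(\lambda^n)$. The terms whose supports have total size $|S_1|+\dots+|S_j|<n$ thus sum to zero.

Now set $\lambda=1$. For each remaining term, $1\le e^{-\kappa n/2}\prod_ie^{\kappa|S_i|/2}$, and the reweighted interaction with terms $e^{\kappa|S|/2}H_S$ has $\|\cdot\|_{\kappa/2}\le\eta$. The proof of (7) bounds absolute values term by term, so it applies to this subset of terms. With $\kappa'=\delta=\kappa/2$, Lemma 1 gives

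$$\|U(N)^\dagger\mathcal MU(N)-\mathcal M\|_*\le e^{\kappa/2}e^{-\kappa n/2}\sum_{j\ge1}\Big(\frac{8N\eta}\kappa\Big)^j\le Ce^{-\kappa n/2}.$$

These errors add over complete periods. An incomplete period contributes at most $CN\eta\le C\sqrt\eta$, by (6) applied to $\mathcal M$. The total is at most $C\sqrt\eta+Cte^{-\kappa n/2}$, and taking $t\le e^{\kappa n/4}$ proves the theorem. ∎

## V. Conclusions

The U(1) time crystal of Ref. [5] can be given a stretched-exponential lifetime with no control beyond the longitudinal field. The proof requires no disorder, symmetry breaking or conserved energy, and the exponent $1/2$ cannot be improved in the sense of Theorem 2. Non-abelian charges can likewise be protected beyond all powers of the perturbation.

The results have the following limits.

- They are asymptotic in $\eta$, which includes both the pulse error and the interaction phase per cycle. The schedules are long and the constants are not optimized, so we claim no gain at a particular value such as $\epsilon=0.1$.
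- They cover errors that repeat in every cycle or, in Theorem 1, depend analytically on the applied angle. They do not cover random noise, or a perturbation applied only once per period $P$. Theorem 3 assumes ideal rotations.
- They concern global charges and make no statement about local autocorrelators.
- Condition (2) allows summable long-range couplings. For three-dimensional dipolar couplings, $\eta$ grows as $JT_1\ln|\Lambda|$.

Three questions remain open. Is the logarithm in Theorem 1 necessary? Does the upper bound of Theorem 2, which uses a particular initial state, also hold for $C_{\rm tot}$? Can SU(2) be imposed to order $n$ with only polynomially many rotations, which would give it a stretched-exponential lifetime as well?
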